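\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\fz}{\mathfrak z}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Kl}{\operatorname{Kl}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\e}{\epsilon}
\newcommand{\hf}{\tfrac12}

\title[Central values of adjoint $L$-functions]{A positive proportion of non-vanishing central adjoint $L$-values at every large prime level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
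We show that, for every large prime $p$, a positive proportion of the newforms of a fixed even weight $k\ge4$ and level $p$ have a positive central adjoint $L$-value. This remains true when finitely many Satake parameters are prescribed. There is no average over the level or the weight. We also bound the moments of order at most two by their conjectured size. For prime levels over $\Q$, this removes the non-negativity hypothesis from the equidistribution theorem of Sugiyama and Tsuzuki at the central point. The proofs use the Riemann hypothesis for Dirichlet $L$-functions, for which we cite recent preprints. Nothing is assumed about the adjoint $L$-functions.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
The formulas of Zagier \cite{Zagier} and of Jacquet and Zagier \cite{JZ} express an average of adjoint $L$-functions through $L$-functions of quadratic characters. Sugiyama and Tsuzuki \cite{ST} made such a formula explicit for Hilbert modular forms of square-free level. They deduced a limit formula for Satake parameters weighted by adjoint $L$-values, and the existence, at each large prime level, of a form whose adjoint $L$-function does not vanish at the central point. To admit continuous test functions, or to prescribe the Satake parameters of that form, they need a hypothesis {\bf(P)}: all the adjoint $L$-functions concerned are non-negative on $[0,1)$.

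Behind these results lies the question of how often the central value is non-zero, and positive. A positive proportion of non-vanishing is known for families which are large compared with their conductor. Blomer \cite{Blomer} treated symmetric squares of forms of prime level $p$ with quadratic nebentypus, where the conductor is only $p$. Khan \cite{Khan} treated level one with an additional average over the weight, and his proportion was recently improved by Balkanova and Frolenkov \cite{BF}. The density theorems of Iwaniec, Luo and Sarnak \cite{ILS} give non-vanishing under the Riemann hypothesis for the adjoint $L$-functions themselves.

The family in \cite{ST} is harder. At prime level $p$ it has about $p$ members, and the conductor is $p^2$. Iwaniec and Michel \cite{IM} bounded its second moment by $p^{1+\e}$, which together with the first moment gives $p^{1-\e}$ non-zero values. The usual mollifier method would need the twisted second moment with a power saving. Such a formula would contain a subconvex bound, and we know of none, even under the Riemann hypothesis for Dirichlet $L$-functions. In this paper we obtain a positive proportion without such a formula.

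\subsection{Description of main results}
Fix an even integer $k\ge4$. For a prime $p$, let $H_k(p)$ be the set of normalized newforms of weight $k$ on $\Gamma_0(p)$, so that $\#H_k(p)\asymp p$. Their Hecke eigenvalues are normalized so that $|\lambda_f(\ell)|\le2$ for primes $\ell$. We put
\[
L(s,f;\Ad)=(1-p^{-2s})\zeta(2s)\sum_{r\ge1}\frac{\lambda_f(r^2)}{r^{s}},\qquad L(f)=L(\hf,f;\Ad).
\]
Unlike in \cite{ST}, gamma factors are not included. For a function $F$ on $H_k(p)$ we write
\[
\langle F\rangle=\sum_{f\in H_k(p)}\omega_fF(f),\qquad
\omega_f=\frac{\Gamma(k-1)}{(4\pi)^{k-1}\|f\|^2}\asymp\frac1{p\,L(1,f;\Ad)},
\]
where $\|f\|$ is the Petersson norm on $\Gamma_0(p)$. We use the following statement.

\medskip
\noindent{\bf(R)}: For every Dirichlet character $\chi$, the zeros of $L(s,\chi)$ in $0<\Re(s)<1$ lie on $\Re(s)=1/2$.
\medskip

This is the case $F=\Q$ of \cite[Corollary 1.2]{Liu2}, which builds on work of OpenAI; see also \cite{Liu1}. Granting that corollary, our results are unconditional. These are recent preprints which we have not checked, so we display {\bf(R)} in the main statements. It enters only through Theorem~\ref{meanvalue}.

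\begin{thm}\label{main}
Assume {\bf(R)}. Let $S$ be a finite set of primes, and let $J_\ell\subset[-2,2]$ $(\ell\in S)$ be intervals of positive length. There is a constant $c>0$, depending only on $k$ and these intervals, such that for every sufficiently large prime $p$,
\[
\#\bigl\{f\in H_k(p)\bigm| L(\hf,f;\Ad)\ge\sqrt{\log p},\ \ \lambda_f(\ell)\in J_\ell\ (\ell\in S)\bigr\}\ge c\,\#H_k(p).
\]
\end{thm}

The size $\sqrt{\log p}$ is the typical one predicted by Keating and Snaith \cite{KS} for a symplectic family. The exponents in the next theorem are also the predicted ones.

\begin{thm}\label{moments}
Assume {\bf(R)}. For $0<\kappa\le2$ we have
\[
\langle|L|^\kappa\rangle\ll_\kappa(\log p)^{\kappa(\kappa+1)/2}.
\]
\end{thm}

\subsubsection{A limit formula}
Let $\mu_S$ be the product over $\ell\in S$ of the probability measures
\[
\frac{1+\ell^{1/2}}{\pi}\,\frac{(1-x^2/4)^{1/2}}{(\ell^{1/4}+\ell^{-1/4})^2-x^2}\,dx
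\]
on $[-2,2]$. We evaluate a function $g$ on $[-2,2]^S$ at $f$ through $(\lambda_f(\ell))_{\ell\in S}$.

\begin{cor}\label{limit}
Assume {\bf(R)}. For every continuous function $g$ on $[-2,2]^S$,
\[
\lim_{p\to\infty}\frac{\langle Lg\rangle}{\log p}=\int g\,d\mu_S .
\]
\end{cor}

Up to normalization, this is the case $F=\Q$, $z=0$ of \cite[Theorem 1.3 (1)]{ST} for prime levels, with {\bf(R)} in place of {\bf(P)}. Theorem~\ref{main} replaces the single form of \cite[Theorem 1.3 (2)]{ST} by a positive proportion in the same case. We do not prove {\bf(P)} itself, and we do not treat other base fields or composite levels.

\subsection{Organization of paper}
The central value is essentially $\sum_{r<p}\lambda_f(r^2)r^{-1/2}\log(p/r)$, and a mean square can be computed only for sums of length less than $p$. So the whole sum leaves no room for a mollifier. However, the piece $L_H$ with $\log(p/r)\asymp H$ leaves room for a mollifier of length $e^{cH}$, and this is all it needs. Indeed, $L_H$ is typically no larger than the Euler product over primes up to $e^{cH}$, which is about $\sqrt H$. This size increases with $H$, so the pieces closest to the conductor are negligible for a typical form. We mollify each piece only as far as it allows, and use a weight which suppresses the forms whose remaining Euler product is unusually small.

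The pieces are defined in \S\ref{spectral}, and their twisted moments are computed in \S\ref{geometric}. The weights are constructed in \S\ref{weights}, and the theorems are proved in \S\ref{proofs}. The mean value estimate for Dirichlet $L$-functions needed in \S\ref{geometric} is proved in \S\ref{dirichlet}.

Several ideas come from earlier work. Poisson summation followed by the factorization of $t^2-4m^2$ is taken from \cite{IM}. Treating the end of an approximate functional equation separately goes back to Soundararajan and Young \cite{SY}; see also Li \cite{Li}. Weights built from blocks of primes, and their use with H\"older's inequality, are due to Harper \cite{Harper1}, Radziwi\l\l\ and Soundararajan \cite{RS}, and Heap, Radziwi\l\l\ and Soundararajan \cite{HRS}. Our restrictions on partial Euler products are in the spirit of the barrier events of \cite{Harper2}.

\subsection{Notation}
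The letter $\ell$ denotes a prime, and $p$ is a large prime. We write $e(x)=e^{2\pi ix}$, $\hat F(\xi)=\int F(x)e(-x\xi)\,dx$, and $\chi_n=(\frac{\cdot}{n})$ for odd $n>0$. The symbol $\delta(\cdot)$ is the indicator of a condition. Until \S\ref{dirichlet} we put $\cL=\log\log p$. Implied constants may depend on $k$, $S$ and $\e$. The letter $C$ denotes a constant which may change from line to line. A \emph{test function} is a smooth real function supported in $[1/2,2]$ whose $j$-th derivative is $O_j(1)$ for all $j$.

\section{The spectral side}\label{spectral}

\subsection{Decomposition of the central value}
Put $\gamma(s)=\Gamma_\R(s+1)\Gamma_\C(s+k-1)$. The function $p^s\gamma(s)L(s,f;\Ad)$ is entire and invariant under $s\mapsto1-s$ (\cite{GJ}). The usual contour integration gives
\begin{gather}\label{afe}
L(f)=\sum_{r\ge1}\frac{\lambda_f(r^2)}{\sqrt r}V(r/p)+O(p^{-1}),\\
V(x)=\frac1{\pi i}\int_{(1)}\frac{\gamma(\hf+w)}{\gamma(\hf)}\zeta(1+2w)x^{-w}\frac{dw}{w},\notag
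\end{gather}
where the error comes from the factor $1-p^{-2s}$. By shifting the contour, $V(e^{-y})=y+c_k+O(e^{-y})$ for $y\ge0$, with a constant $c_k$, and $V(e^{-y})\ll_Ae^{Ay}$ for $y\le0$. Both estimates may be differentiated any number of times.

Fix a test function $\Omega\ge0$ with $\sum_{n\in\Z}\Omega(y/2^n)=1$ for $y>0$. Let $R$ run over the powers of $2$ in $[1,p^{1.01}]$, and let $A_R$ denote any sum of the form
\[
A_R(f)=\sum_r\lambda_f(r^2)r^{-1/2}\Phi(r/R)
\]
with a test function $\Phi$. Inserting $\sum_R\Omega(r/R)$ into \eqref{afe} changes the sum by $O(p^{-1})$.

Let $H$ run over the numbers $2^n(\log p)^{1/4}\le2\log p$ with $n\ge1$, and set
\[
L_H(f)=\sum_r\frac{\lambda_f(r^2)}{\sqrt r}U_H(\log(p/r)),\qquad U_H(y)=V(e^{-y})\,\Omega(y/H).
\]
Then $U_H^{(j)}\ll_jH^{1-j}$, and
\begin{equation}\label{decomp}
L=L_0+\sum_HL_H+O(p^{-1}),
\end{equation}
where $L_0$ involves only those $r$ with $\log(p/r)\le2(\log p)^{1/4}$. The sum of the squares of the coefficients of $L_0$ is $O((\log p)^{3/4})$. Moreover,
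\begin{align}
L_0&=\sum_Rc_RA_R,&&c_R\ll\min\{\log(2+p/R),(p/R)^2\},\label{L0}\\
L_H&=\sum_{R\le2pe^{-H/2}}c_RA_R,&&c_R\ll\log p.\label{LH}
\end{align}

\subsection{The Petersson formula}
Extend $\{f/\|f\|\}$ to an orthonormal basis of $S_k(\Gamma_0(p))$ consisting of eigenforms $\varphi$ of the Hecke operators prime to $p$. Normalize their Fourier coefficients $\rho_\varphi(n)$ so that they equal $\omega_f^{1/2}\lambda_f(n)$ for newforms. With $\Kl$ the Kloosterman sum, we have
\begin{equation}\label{petersson}
\begin{split}
\cK(m,n)&:=\sum_\varphi\rho_\varphi(m)\overline{\rho_\varphi(n)}\\
&=\delta(m=n)+2\pi i^{-k}\sum_{p\mid c}\frac{\Kl(m,n;c)}{c}J_{k-1}\Bigl(\frac{4\pi\sqrt{mn}}{c}\Bigr).
\end{split}
\end{equation}
In particular $\langle1\rangle\le\cK(1,1)\ll1$. There are $O(1)$ oldforms in the basis. By \cite[\S2]{ILS} and Deligne's bound they satisfy
\begin{equation}\label{old}
\rho_\varphi(n)\ll p^{-1/2}(n,p)^{1/2}n^\e.
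\end{equation}

\subsection{The Sato--Tate model}
Let $\lambda(\ell)$ be independent random variables with law $\pi^{-1}(1-x^2/4)^{1/2}dx$ on $[-2,2]$. Define $\lambda(n)$ by the Hecke relations of level one. We write $\E$, $\PP$ and $\|\cdot\|_r$ for expectation, probability and $L^r$-norm in this model. Then $\E[\lambda(m)\lambda(n)]=\delta(m=n)$.

We call $W=\sum_{u\le D}w_u\lambda(u^2)$, with real $w_u$, a \emph{polynomial of length $D$}. Lengths multiply under products, and $\sum|w_u|\le D^{1/2}\|W\|_2$. We regard $W$, $A_R$ and $L_H$ both as random variables and as functions of $f$. If $D<p$ and $W\ge0$ in the model, then $W\ge0$ at every $\varphi$, by Deligne's bound.

\section{The geometric side}\label{geometric}

\subsection{Poisson summation}
For $\Delta\in\Z$, put
\[
\varrho_d(\Delta)=\#\{x\bmod 2d\mid x^2\equiv\Delta\bmod4d\},\qquad
\upsilon_c(\Delta)=\sum_{d\mid c}\mu(c/d)\varrho_d(\Delta).
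\]
Up to a factor $\zeta(2s)$, the series $\sum_c\upsilon_c(\Delta)c^{-s}$ is the $L$-series of \cite{Zagier}. The number $\varrho_d(t^2-4m)$ counts the roots of $r^2+tr+m$ modulo $d$. Open the Kloosterman sum and replace $r$ by $r\bar x$. This gives
\[
\frac1c\sum_{r\bmod c}\Kl(m,r^2;c)e\Bigl(\frac{tr}c\Bigr)
=\frac1c\sum_{r\bmod c}\ \sideset{}{^*}\sum_{x\bmod c}e\Bigl(\frac{\bar x(r^2+tr+m)}c\Bigr)=\upsilon_c(t^2-4m).
\]
Hence, for $F\in C_c^\infty(\R)$,
\begin{equation}\label{poisson}
\sum_{r\in\Z}\Kl(m,r^2;c)F(r)=\sum_{t\in\Z}\upsilon_c(t^2-4m)\hat F(t/c).
\end{equation}
For $\Delta\equiv0,1\bmod4$, the function $\upsilon_c(\Delta)$ is multiplicative in $c$, and it equals $\chi_c(\Delta)$ for odd square-free $c$. For any $\Delta$, it depends only on $\Delta$ modulo $4c$, and it is unchanged when $\Delta$ is multiplied by the square of a unit modulo $4c$. Counting square roots modulo prime powers gives
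\begin{equation}\label{upsilon}
\upsilon_c(\Delta)\ll c^\e(\Delta,c)^{1/2}.
\end{equation}

\subsection{The first moment}

\begin{prop}\label{first}
For $1\le m\le p^{1/10}$,
\[
\langle L\,\lambda(m)\rangle=\delta(m\text{ is a square})\,m^{-1/4}V(\sqrt m/p)+O(m^2p^{-2/5}).
\]
\end{prop}

\begin{proof}
We have $L=\sum_Rc_RA_R+O(p^{-1})$ with $c_R\ll\log p$. By \eqref{old}, adding the oldforms costs $O(p^{-0.49})$. The diagonal of \eqref{petersson} gives the main term.

For the other terms, apply \eqref{poisson} to $F(r)=r^{-1/2}\Phi(r/R)J_{k-1}(4\pi\sqrt m\,r/c)$. Since $k\ge4$, three integrations by parts give
\[
\hat F(t/c)\ll R^{1/2}(\sqrt m\,R/c)^3(1+|t|R/c)^{-3}.
\]
If $t^2\ne4m$, then $\upsilon_c(t^2-4m)\ll c^\e\sqrt m\,(1+|t|)$. For each $R$ these terms contribute
\[
\ll m^2R^{1/2}\sum_{p\mid c}c^{\e-1}(R/c)^3(1+c/R)^2\ll m^2p^{-0.46}.
\]
The terms with $t^2=4m$ vanish unless $p^2\mid c$. They contribute
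\[
\ll m^{3/2}R^{7/2}\sum_{p^2\mid c}c^{\e-7/2}\ll m^2p^{-1}.\qedhere
\]
\end{proof}

\subsection{The second moment}
We need the following estimate, whose proof is given in \S\ref{dirichlet}. From here on {\bf(R)} is assumed.

\begin{thm}\label{meanvalue}
Let $\e>0$, $N\ge1$ and $\tau\in\R$. Let $\psi$ be a primitive character whose conductor $q_0$ is prime to $p$. Put $Q=pq_0N(2+|\tau|)$ and $\fz=\min(\log Q,1+|\tau|^{-1})$. Then
\[
\sum_n|L(\hf+i\tau,\psi\chi_{pn})|^2\ll(N+Q^\e)\,\fz^2\log Q\,(\log\log Q)^{C},
\]
where $n\le N$ runs over square-free integers prime to $2pq_0$, and $C$ depends only on $\e$.
\end{thm}

Put $K=\cL^{C_0}\log p$, where $C_0$ is a sufficiently large absolute constant.

\begin{lem}\label{bilinear}
Let $\Phi_1,\Phi_2$ be test functions, $1/2\le R_1,R_2\le p^{3/2}$ and $1\le q<p$. Put $N_0=R_1R_2/p$. Then
\begin{multline*}
\sum_{m\equiv0\bmod q}\sum_r\Phi_1(m/R_1)\Phi_2(r/R_2)\{\cK(m^2,r^2)-\delta(m=r)\}\\
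\ll q^3\{KN_0(1+N_0/p)+p^{1/6}N_0^{1/2}\}.
\end{multline*}
\end{lem}

\begin{proof}
We estimate the sum over $c$ in \eqref{petersson}.

(i) \emph{Moduli divisible by $p^2$.} For $c=p^2n$, Weil's bound gives $\Kl(m^2,r^2;c)\ll n^\e(m,r,c)c^{1/2}$. The sum of $(m,r,c)$ over $m\le2R_1$ and $r\le2R_2$ is $O(n^\e R_1R_2)$. Since $J_{k-1}(x)\ll\min(1,x^3)$, these moduli contribute
\[
\ll N_0\sum_nn^{2\e-1/2}\min\{1,(N_0/pn)^3\}\ll N_0(1+N_0/p).
\]

(ii) \emph{Factorization of the discriminant.} Now let $c=pn$ with $p\nmid n$. Put $X=N_0/n$ and
\[
G(\mu,\theta)=\Phi_1(\mu)\int\Phi_2(y)J_{k-1}(4\pi X\mu y)e(-X\theta y)\,dy.
\]
By \eqref{poisson}, the contribution of $c$ is
\[
2\pi i^{-k}\frac{R_2}{c}\sum_{q\mid m}\sum_t\upsilon_c(t^2-4m^2)\,G(m/R_1,t/R_1).
\]
Put $a=t-2m$ and $b=t+2m$. Then $(a,b)$ runs over the pairs with $a\equiv b\bmod4q$. Since $\upsilon_c(ab)=\chi_p(ab)\upsilon_n(ab)$, we may suppose $ab\ne0$.

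Fix the signs of $a$ and $b$. With $\alpha=\theta-2\mu$ and $\beta=\theta+2\mu$, set
\[
Z_n(s,s')=\sum_{a\equiv b\bmod4q}\frac{\upsilon_c(ab)}{|a|^s|b|^{s'}},\qquad
\tilde G(s,s')=\iint G\,|\alpha|^{s-1}|\beta|^{s'-1}d\alpha\,d\beta,
\]
both taken over the chosen quadrant. As $G$ is a Schwartz function, $\tilde G$ is holomorphic and of rapid vertical decay on $\Re(s),\Re(s')>0$. We show in (iii) that $Z_n$ is holomorphic and of polynomial growth on $\Re(s),\Re(s')\ge1/2$. By Mellin inversion the quadrant therefore contributes
\begin{equation}\label{mellin}
\ll X\iint_{\R^2}\bigl|(\tilde GZ_n)(\hf+i\tau,\hf+i\tau')\bigr|\,d\tau\,d\tau'.
\end{equation}

(iii) \emph{The Dirichlet series.} Write $n=n_1n_2$, where $n_1$ is the product of the primes $\ell\nmid2q$ which divide $n$ exactly once. Write $|a|=a_0a_1$ and $|b|=b_0b_1$, where $a_0b_0\mid(2qn_2)^\infty$ and $(a_1b_1,2qn_2)=1$. We have $\upsilon_c(ab)=\chi_{pn_1}(ab)\upsilon_{n_2}(ab)$.

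Fix $a_0$ and $b_0$, and regard $\upsilon_{n_2}(ab)\,\delta(a\equiv b\bmod4q)$ as a function of the units $a_1,b_1$ modulo $8qn_2$. In each variable it is invariant under the units which are $1$ modulo $8q$ and are squares modulo every odd prime dividing $n_2$. These form a subgroup of index $O(qn_2^\e)$. Let $\Psi$ be the set of primitive characters inducing the characters trivial on this subgroup; it depends only on $q$ and $n_2$.

Expand the function in $\psi(a_1)\psi'(b_1)$ with $\psi,\psi'\in\Psi$. By \eqref{upsilon} the coefficients are $\ll n_2^\e(a_0,n_2)^{1/2}(b_0,n_2)^{1/2}$. The sum over $a_1$ gives $L(s,\psi\chi_{pn_1})$ without its Euler factors at $2qn_2$. This is entire, because the conductor is divisible by $p$. Also
\[
\sum_{a_0}\frac{(a_0,n_2)^{1/2}}{a_0^{1/2}}\le\sum_{d\mid n_2}\ \prod_{\ell\mid2qn_2}(1-\ell^{-1/2})^{-1}\ll(qn_2)^\e.
\]
This proves the continuation of $Z_n$. On $\Re(s)=\Re(s')=1/2$ it gives
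\begin{equation}\label{Zn}
Z_n(s,s')\ll(qn_2)^\e\sum_{\psi,\psi'\in\Psi}|L(s,\psi\chi_{pn_1})L(s',\psi'\chi_{pn_1})|.
\end{equation}

(iv) \emph{The Mellin transform.} Put $\Theta=(1+|\tau|)(1+|\tau'|)$ and
\[
B_{ij}=\iint|(\alpha\partial_\alpha)^i(\beta\partial_\beta)^jG|\,|\alpha\beta|^{-1/2}d\alpha\,d\beta .
\]
On the lines in \eqref{mellin} we have $\tilde G\ll B_{00}$ and $\tilde G\ll\Theta^{-2}\max_{i,j\le2}B_{ij}$.

Suppose $X\le1$. All derivatives of $G$ are $\ll_AX^3(1+X|\theta|)^{-A}$ and are supported on $\mu\asymp1$. Hence $B_{ij}\ll X^{3-i-j}\log(2/X)$. The geometric mean of the two bounds, with exponents $2/5$ and $3/5$, gives $\tilde G\ll X^{1/2}\Theta^{-6/5}$.

Suppose $X\ge1$. For $x\gg1$, write $J_{k-1}(4\pi x)=\sum_\pm e(\pm2x)w_\pm(x)$ with $x^jw_\pm^{(j)}(x)\ll_jx^{-1/2}$. Then
\[
G=X^{-1/2}\{G_+(\mu,X\alpha)+G_-(\mu,X\beta)\},
\]
where $G_\pm$ lie in a bounded set of Schwartz functions supported on $\mu\in[1/2,2]$. Since $\beta-\alpha=4\mu$, we get $B_{ij}\ll X^{-1}$.

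In both cases,
\begin{equation}\label{Gtilde}
X\tilde G(\hf+i\tau,\hf+i\tau')\ll\min(1,X^{3/2})\,\Theta^{-6/5}.
\end{equation}

(v) \emph{Summation over $n$.} Put $I(n)=\iint|Z_n(\hf+i\tau,\hf+i\tau')|\,\Theta^{-6/5}d\tau\,d\tau'$. For fixed $n_2$, sum \eqref{Zn} over $n_1\le N/n_2$ by the Cauchy--Schwarz inequality and Theorem~\ref{meanvalue} with $\e=1/100$. Here $Q\le8p^2N(2+|\tau|)$, and the integration of $\fz$ near $\tau=0$ costs a factor $O(\log\log pN)$. We have $\sum_{n_2}n_2^{-2/3}\ll q^\e$, because the part of $n_2$ prime to $2q$ is powerful. It follows that
\[
\sum_{n\le N}I(n)\ll q^3\{N\log(pN)(\log\log pN)^C+p^{1/20}N^{3/4}\}.
\]
By \eqref{mellin} and \eqref{Gtilde}, the moduli $c=pn$ contribute
\[
\ll\sum_n\min\{1,(N_0/n)^{3/2}\}I(n)\ll q^3(KN_0+p^{1/20}N_0^{3/4}).
\]
Finally, $p^{1/20}N_0^{3/4}\le N_0+p^{1/10}N_0^{1/2}$.
\end{proof}

\begin{prop}\label{second}
Let $W\ge0$ be a polynomial of length $D\le p^{1/10}$, and let $A=\sum_Rc_RA_R$ with real $c_R$. Then
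\[
\langle A^2W\rangle\le\E[A^2W]+CD^6\|W\|_2\Bigl\{\sum_R|c_R|\Bigl(\sqrt{KR/p}\,(1+R/p)+p^{-1/6}\Bigr)\Bigr\}^2.
\]
\end{prop}

\begin{proof}
Write $A=\sum a_r\lambda(r^2)$. The oldforms contribute non-negatively to $\sum_\varphi W(\varphi)|\sum_ra_r\rho_\varphi(r^2)|^2$. So the Hecke relations give
\[
\langle A^2W\rangle\le\sum_uw_u\sum_{r,r'}a_ra_{r'}\sum_{d\mid(u^2,r'^2)}\cK((ur'/d)^2,r^2).
\]
The diagonal terms of \eqref{petersson} give exactly $\E[A^2W]$.

For $d\mid u^2$, let $d_*$ be the least positive integer with $d\mid d_*^2$. The condition $d\mid r'^2$ means $d_*\mid r'$. Thus $m=ur'/d$ runs over the multiples of the integer $q=ud_*/d\le u$. For the parts $A_{R'}$ and $A_R$, apply Lemma~\ref{bilinear} with $R_1=uR'/d$ and $R_2=R$; the sum is empty if $R_1<1/2$. After division by $\sqrt{RR'}$, the off-diagonal terms are
\[
\ll u^5\Bigl\{K\frac{\sqrt{RR'}}p\Bigl(1+\frac{RR'}{p^2}\Bigr)+p^{-1/3}\Bigr\}.
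\]
There are $O(u^{1/2})$ values of $d$. Summing over $d$, $u$, $R$ and $R'$ completes the proof.
\end{proof}

Taking $W=1$ and using \eqref{L0}, we obtain
\begin{equation}\label{low}
\langle L_0^2\rangle\ll K.
\end{equation}

\section{Construction of the weights}\label{weights}

\subsection{Euler products in the model}
Write $\lambda(\ell)=\alpha_\ell+\alpha_\ell^{-1}$, and put
\begin{gather*}
e_\ell(s)=\sum_{j\ge0}\frac{\lambda(\ell^{2j})}{\ell^{js}}=\frac{1+\ell^{-s}}{(1-\alpha_\ell^2\ell^{-s})(1-\alpha_\ell^{-2}\ell^{-s})},\qquad E_z(s)=\prod_{\ell\le z}e_\ell(s),\\
\xi_\ell=\frac{\lambda(\ell^2)}{\sqrt\ell}+\frac{\lambda(\ell^4)-\lambda(\ell^2)}{2\ell}.
\end{gather*}
The measure $\mu_S$ has density $\prod_{\ell\in S}e_\ell(\hf)$ with respect to the Sato--Tate measure. The variable $\xi_\ell$ has mean zero and variance $\ell^{-1}+O(\ell^{-3/2})$, and $|\xi_\ell|\le4\ell^{-1/2}$.

Let $\Re(w)\ge0$. Expanding the logarithm, we have
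\begin{align}
\log e_\ell(\hf)&=\xi_\ell-\frac1{2\ell}+O(\ell^{-3/2}),\label{logE}\\
\log\frac{e_\ell(\hf+w)}{e_\ell(\hf)}&=\frac{\lambda(\ell^2)}{\sqrt\ell}(\ell^{-w}-1)+O\Bigl(\frac{|\ell^{-w}-1|}\ell\Bigr).\notag
\end{align}
Hence, for real $a,b$ with $|a|,|b|\le4$,
\begin{equation}\label{local}
\E\Bigl[e^{a\xi_\ell}\Bigl|\frac{e_\ell(\hf+w)}{e_\ell(\hf)}\Bigr|^b\Bigr]
=\exp\Bigl\{\frac{a^2}{2\ell}+O\Bigl(\frac{|\ell^{-w}-1|}\ell+\ell^{-3/2}\Bigr)\Bigr\}.
\end{equation}
Since $|\ell^{-w}-1|\le\min(2,|w|\log\ell)$, Mertens' estimates give
\begin{equation}\label{mertens}
\sum_{\ell\le z}\frac{|\ell^{-w}-1|}\ell\le2\log(1+|w|\log z)+O(1).
\end{equation}

\begin{lem}\label{model}
Let $1\le\log z\le H$, and let $Y\ge0$ be a bounded function of $(\lambda(\ell))_{\ell\le z}$. Suppose that
\begin{equation}\label{hypY}
\E[Y|E_z(\hf+w)|^2]\le M(1+|w|\log z)^C\qquad(\Re(w)\ge0).
\end{equation}
Then $\E[L_H^2Y]\ll_CMH^3(\log z)^{-1}\log(4H^{-1}\log p)$.
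\end{lem}

\begin{proof}
Put $\vartheta=1/\log p$. Fourier inversion for $U_H(y)e^{-\vartheta y}$ gives
\[
U_H(\log(p/r))=\int v(\tau)r^{-\vartheta-i\tau}d\tau,\qquad v(\tau)\ll_AH^2(1+H|\tau|)^{-A}.
\]
Let $s=\hf+\vartheta+i\tau$ and $s'=\hf+\vartheta+i\tau'$. The series $\sum\lambda(r^2)r^{-s}$ converges in $L^2$. By independence and orthogonality,
\[
\E[L_H^2Y]=\iint v(\tau)\overline{v(\tau')}\,\E[YE_z(s)\overline{E_z(s')}]\prod_{\ell>z}(1-\ell^{-1-w})^{-1}d\tau\,d\tau',
\]
where $w=2\vartheta+i(\tau-\tau')$. By \eqref{mertens} and the bound $\zeta(1+w)\ll(1+|w|)^2/|w|$, the product is $\ll(1+|w|\log z)^4/(|w|\log z)$. By the Cauchy--Schwarz inequality and \eqref{hypY}, we get
\[
\E[L_H^2Y]\ll\frac{MH^4}{\log z}\iint\frac{(1+H|\tau|)^{-2}(1+H|\tau'|)^{-2}}{\vartheta+|\tau-\tau'|}\,d\tau\,d\tau'.
\]
The integral is $\ll H^{-1}\log(4H^{-1}\log p)$.
\end{proof}

\subsection{Blocks of primes}
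We may enlarge $S$ so that $2\in S$. Let $B$ be a large absolute constant and put $\eta=1/(2000B)$. Let $T$ be a constant which is large in terms of $B$ and $S$. The prime $p$ is large in terms of $T$. Define
\[
t_j=(1+\eta)^{j-\nu-1}\cL,\qquad\log z_j=e^{-t_j}\log p\qquad(1\le j\le\nu+1),
\]
where $\nu$ is chosen so that $T\le t_1<2T$. Then $\nu\ll\log\cL$ and $z_{\nu+1}=e$.

For $1\le j\le\nu$, let $\mathcal P_j$ be the set of primes in $(z_{j+1},z_j]$ outside $S$, and put
\[
X_j=\sum_{\ell\in\mathcal P_j}\xi_\ell,\qquad\sigma_j^2=\sum_{\ell\in\mathcal P_j}\frac1\ell=\eta t_j+O(1),\qquad m_j=2\lceil e^{t_j/100}\rceil.
\]
As $T$ is large, we have $\sigma_j^2\le2\eta t_j$ and $\sigma_j\ge10j$. In particular $\sum_je^{-\sigma_j^2}\le1$. The $X_j$ are independent, and $X_j$ is a polynomial of length $z_j^2$. Hoeffding's inequality gives
\begin{equation}\label{hoeffding}
\E[e^{aX_j}]\le e^{8a^2\sigma_j^2}\quad(a\in\R),\qquad\|X_j\|_r\ll\sqrt r\,\sigma_j\quad(r\ge1).
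\end{equation}
By \eqref{logE} we have, pointwise and with constants depending only on $S$,
\begin{equation}\label{EX}
E_{z_i}(\hf)\asymp(\log z_i)^{-1/2}\exp\Bigl(\sum_{j\ge i}X_j\Bigr)\qquad(1\le i\le\nu).
\end{equation}

\begin{lem}\label{majorant}
Let $F:\R\to[0,e^{B\sigma_j^2}]$ have Lipschitz constant at most $e^{B\sigma_j^2}$. There is a polynomial $P$ of degree at most $m_j$ such that $P\ge F$ on $\R$ and
\[
\|P(X_j)-F(X_j)\|_8\le e^{-B\sigma_j^2}.
\]
\end{lem}

\begin{proof}
Write $m=m_j$, $a=m^{2/3}$ and $M=e^{B\sigma_j^2}$. By Jackson's theorem, there is a polynomial $P_0$ of degree at most $m$ with $P_0-F\ll Ma/m=Mm^{-1/3}$ on $[-a,a]$. By the extremal property of Chebyshev polynomials, $P_0(x)\ll M(2|x|/a)^m$ for $|x|>a$. Since $m$ is even,
\[
|P_0(x)-F(x)|\le P_1(x):=CM\{m^{-1/3}+(2x/a)^m\}\qquad(x\in\R).
\]
Take $P=P_0+P_1$, so that $0\le P-F\le2P_1$. By \eqref{hoeffding},
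\[
\|(2X_j/a)^m\|_8\le(C\sigma_jm^{-1/6})^m\le m^{-1/3}.
\]
Thus $\|P(X_j)-F(X_j)\|_8\ll Me^{-t_j/300}$. This suffices for large $T$, because $M^2\le e^{t_j/500}$.
\end{proof}

\subsection{The blocks attached to a piece}
For each $H$, put
\[
h=\max\{0,\log(H^{-1}\log p)\}.
\]
Then $h\le\frac34\cL$ and $e^{-h}\log p\le H\le2e^{-h}\log p$. For any $c>0$ we have $\sum_He^{-ch}\ll_c1$.

Let $i=i(H)$ be the least index with $t_i\ge1.02h$. Then $i\le\nu$ and $t_i\le2T+1.03h$, so
\begin{equation}\label{zi}
He^{-0.03h}\ll_T\log z_i\le H.
\end{equation}
We call $Y=\prod_{j=1}^\nu Q_j(X_j)$ \emph{admissible} if each $Q_j$ is a polynomial of degree at most $4m_j$ which is non-negative on $\R$, and $\|Y\|_2\le(\log p)^C$.

\begin{prop}\label{transfer}
Let $Y$ be admissible.
\begin{itemize}
\item[(1)] We have $\langle Y\rangle\le\E[Y]+O(p^{-1/5})$.
\item[(2)] Suppose that $Q_j=1$ for $j<i=i(H)$, and that \eqref{hypY} holds with $z=z_i$. Then
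\[
\langle L_H^2Y\rangle\ll_TMH^2e^{0.04h}+e^{-H/10}.
\]
\end{itemize}
\end{prop}

\begin{proof}
If $Y$ involves only blocks with $j\ge i$, then its length $D$ satisfies
\[
\log D\le8\sum_{j\ge i}m_j\log z_j\le Ce^{-0.99t_i}\log p.
\]
With $i=1$ this gives $D\le p^{1/200}$. Then (1) is Proposition~\ref{second} with $A=1$.

In (2) we have $0.99t_i\ge h+0.009T$, and hence $D\le e^{H/200}$. By \eqref{LH}, the error in Proposition~\ref{second} is
\[
\ll e^{0.03H}(\log p)^C(e^{-H/2}+p^{-1/3})\ll e^{-H/10},
\]
because $(\log p)^{1/4}\le H\le2\log p$. The main term is bounded by Lemma~\ref{model} and \eqref{zi}.
\end{proof}

\section{Proof of the main theorems}\label{proofs}

\subsection{Proof of Theorem \ref{main}}

\subsubsection{The truncated mollifier}
For $j<\nu$, put
\[
b_j=-1-10\min(j,\nu-j)\,\sigma_j.
\]
The $t_j$ form a geometric progression ending at $\cL$. Hence $\sum_{j<\nu}|b_j|\le C_1\sqrt\cL$, with $C_1$ independent of $T$. Put $b_\nu=(C_1+2)\sqrt\cL$.

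Let $\phi$ be $0$ on $(-\infty,0]$, linear on $[0,1]$ and $1$ on $[1,\infty)$. The function
\[
F_j(x)=e^{-x}\phi(x-b_j)
\]
is bounded by $e^{-b_j}$ and has Lipschitz constant at most $2e^{-b_j}$. Let $P_j$ be its majorant from Lemma~\ref{majorant}, and set
\[
W_{\ge i}=\prod_{j\ge i}P_j(X_j),\qquad W_{<i}=\prod_{j<i}P_j(X_j),\qquad W=W_{\ge1}.
\]
These are non-negative.

We have $\|P_j(X_j)\|_8\le2e^{-b_j}$ for all $j$. For $j=\nu$ this uses $\sigma_\nu^2\gg\cL$. It follows that $W$, $W^4$, $W_{<i}^4$ and $W_{\ge i}^2$ are admissible. Also
\begin{equation}\label{normW}
\|W\|_8\le2^\nu e^{-2\sqrt\cL}\le e^{-\sqrt\cL},\qquad\|W_{<i(H)}\|_8\ll_Te^{0.01h}.
\end{equation}
The second bound holds because $\sum_{j<i}(1+|b_j|)\ll\sqrt{t_i}\log t_i$.

By Lemma~\ref{majorant} and \eqref{hoeffding},
\[
\PP(X_j\ge b_j+1)\le\E[P_j(X_j)e^{X_j}]\le\|P_j(X_j)e^{X_j}\|_4\le1+e^{(64-B)\sigma_j^2}.
\]
For $j<\nu$, the left side is at least $1-e^{-3\min(j,\nu-j)}$, by \eqref{hoeffding}. For $j=\nu$ it is $\gg1$ by the central limit theorem, since $b_\nu\ll\sigma_\nu$. Hence \eqref{EX} gives
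\begin{equation}\label{WE}
\|W_{\ge i}E_{z_i}(\hf)\|_4\ll(\log z_i)^{-1/2},\qquad\E[WE_{z_1}(\hf)]\asymp(\log z_1)^{-1/2},
\end{equation}
with constants independent of $T$.

\subsubsection{The first moment}
Write $W=\sum w_u\lambda(u^2)$, so that $\E[WE_{z_1}(s)]=\sum w_uu^{-s}$. Put
\[
\cM=\sum_u\frac{w_u}{\sqrt u}\log\frac pu=\E[WE_{z_1}(\hf)]\log p+\E[WE'_{z_1}(\hf)].
\]
We have $(e_\ell'/e_\ell)(\hf)=-\lambda(\ell^2)\ell^{-1/2}\log\ell+O(\ell^{-1}\log\ell)$. Thus $\|(E_{z_1}'/E_{z_1})(\hf)\|_2\ll\log z_1\le e^{-T}\log p$. By \eqref{WE} and the Cauchy--Schwarz inequality, the second term of $\cM$ is $O(e^{-T})$ times the first. We now fix $T$ large enough, and let all constants depend on it. Then
\[
\cM\asymp\sqrt{\log p},\qquad\cM>0.
\]

Let $g$ be a polynomial function on $[-2,2]^S$. Write $g=\sum_vg_v\lambda(v)$, a finite sum over integers $v$ composed of primes in $S$. Then $\int g\,d\mu_S$ is the sum of $g_vv^{-1/4}$ over the squares $v$. The integers $u$ with $w_u\ne0$ are at most $p^{1/200}$ and have no prime factor in $S$. So Proposition~\ref{first} with $m=u^2v$ gives
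\begin{equation}\label{LWg}
\langle LWg\rangle=\cM\int g\,d\mu_S+O_g(1).
\end{equation}
Here we used the expansion of $V$ and the bound $\sum w_uu^{-1/2}\ll1$ from \eqref{WE}.

\subsubsection{A moment of order $4/3$}
We claim that
\begin{equation}\label{fourthirds}
\langle|LW|^{4/3}\rangle^{3/4}\ll\sqrt{\log p}.
\end{equation}
We estimate the terms of \eqref{decomp} separately. By H\"older's inequality, \eqref{low}, \eqref{normW} and Proposition~\ref{transfer} (1),
\[
\langle|L_0W|^{4/3}\rangle^{3/4}\le\langle L_0^2\rangle^{1/2}\langle W^4\rangle^{1/4}\ll K^{1/2}e^{-\sqrt\cL}\ll\sqrt{\log p}.
\]
The term $O(p^{-1})$ is negligible in the same way.

Next fix $H$, and let $i=i(H)$. By \eqref{WE}, \eqref{local} and \eqref{mertens},
\[
\|W_{\ge i}E_{z_i}(\hf+w)\|_2\le\|W_{\ge i}E_{z_i}(\hf)\|_4\Bigl\|\frac{E_{z_i}(\hf+w)}{E_{z_i}(\hf)}\Bigr\|_4
\ll\frac{(1+|w|\log z_i)^C}{\sqrt{\log z_i}}.
\]
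So $Y=W_{\ge i}^2$ satisfies \eqref{hypY} with $M\ll H^{-1}e^{0.03h}$, by \eqref{zi}. Proposition~\ref{transfer} (2) gives $\langle L_H^2W_{\ge i}^2\rangle\ll He^{0.07h}$. Together with \eqref{normW} and Proposition~\ref{transfer} (1), this yields
\[
\langle|L_HW|^{4/3}\rangle^{3/4}\le\langle L_H^2W_{\ge i}^2\rangle^{1/2}\langle W_{<i}^4\rangle^{1/4}
\ll H^{1/2}e^{0.05h}\ll e^{-0.45h}\sqrt{\log p}.
\]
Summing over $H$ proves \eqref{fourthirds}.

\subsubsection{The conclusion}
By \eqref{fourthirds} we have $\langle|LW|\rangle\ll\cM$. Uniform approximation by polynomials in \eqref{LWg} therefore shows that $\langle LWg\rangle/\cM\to\int g\,d\mu_S$ for every continuous $g$. Choose a non-zero continuous $g$ with values in $[0,1]$ and support in $\prod J_\ell$. Then $\int g\,d\mu_S>0$.

Let $\mathcal A$ be the set of forms counted in Theorem~\ref{main}. Since $W\ge0$,
\[
\sqrt{\log p}\ll\langle LWg\rangle\le\sqrt{\log p}\,\langle W\rangle+\langle|LW|^{4/3}\rangle^{3/4}\Bigl(\sum_{f\in\mathcal A}\omega_f\Bigr)^{1/4}.
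\]
Here $\langle W\rangle\ll e^{-\sqrt\cL}$ tends to zero. So \eqref{fourthirds} gives $\sum_{f\in\mathcal A}\omega_f\gg1$.

Finally, Royer \cite{Royer} proved that $\sum_{f\in H_k(p)}L(1,f;\Ad)^{-2}\ll p$, that is, $\sum_f\omega_f^2\ll p^{-1}$. The Cauchy--Schwarz inequality gives $\#\mathcal A\gg p$. \qed

\subsection{Proof of Theorem \ref{moments} and Corollary \ref{limit}}
Let $\pi_j(x)$ be the point of $[-B\sigma_j^2/3,B\sigma_j^2/3]$ nearest to $x$. For $|a|\le2$, let $P_{j,a}$ be the majorant of $e^{a\pi_j(x)}$ given by Lemma~\ref{majorant}. We have $|e^{a\pi_j(x)}-e^{ax}|\le e^{3|x|-B\sigma_j^2/3}$. So \eqref{hoeffding} gives, for large $B$,
\begin{equation}\label{approx}
\|P_{j,a}(X_j)-e^{aX_j}\|_2\le e^{-B\sigma_j^2/4}.
\end{equation}
Fix $H$, let $i=i(H)$, and put
\[
Y=\prod_{j\ge i}P_{j,\kappa-2}(X_j),\qquad Y'=\prod_{j\ge i}P_{j,\kappa}(X_j).
\]
Both are admissible, and $Y^{\kappa/2}(Y')^{1-\kappa/2}\ge1$ everywhere. By H\"older's inequality,
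\begin{equation}\label{holder}
\langle|L_H|^\kappa\rangle\le\langle L_H^2Y\rangle^{\kappa/2}\langle Y'\rangle^{1-\kappa/2}.
\end{equation}

Let $\Pi_j=\prod_{\ell\in\mathcal P_j}|e_\ell(\hf+w)|^2$. By \eqref{logE} and \eqref{local}, the logarithms of $\|\Pi_j\|_2$ and of $\E[e^{(\kappa-2)X_j}\Pi_j]$ are $O(\sigma_j^2)$, with absolute constants. As $B$ is large, \eqref{approx} gives
\[
\E[P_{j,\kappa-2}(X_j)\Pi_j]\le(1+e^{-\sigma_j^2})\,\E[e^{(\kappa-2)X_j}\Pi_j].
\]
Multiply over $j\ge i$, and use \eqref{logE}, \eqref{local} and \eqref{mertens}. We obtain
\[
\E[Y|E_{z_i}(\hf+w)|^2]\ll(\log z_i)^{\kappa^2/2-1}(1+|w|\log z_i)^C.
\]
In the same way $\E[Y']\ll(\log z_i)^{\kappa^2/2}$. By Proposition~\ref{transfer} and \eqref{zi},
\[
\langle L_H^2Y\rangle\ll H^{1+\kappa^2/2}e^{0.07h},\qquad\langle Y'\rangle\ll H^{\kappa^2/2}.
\]
Now \eqref{holder} gives
\[
\langle|L_H|^\kappa\rangle\ll H^{\kappa(\kappa+1)/2}e^{0.035\kappa h}\ll(\log p)^{\kappa(\kappa+1)/2}e^{-0.4\kappa h}.
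\]
By \eqref{low}, $\langle|L_0|^\kappa\rangle\ll K^{\kappa/2}\ll_\kappa(\log p)^{\kappa(\kappa+1)/2}$. We sum the terms of \eqref{decomp}, by subadditivity if $\kappa\le1$ and by Minkowski's inequality if $\kappa\ge1$. This proves Theorem~\ref{moments}.

For polynomial $g$, Corollary~\ref{limit} follows from Proposition~\ref{first}. The case $\kappa=1$ of Theorem~\ref{moments} gives $\langle|L|\rangle\ll\log p$. So the general case follows by uniform approximation. \qed

\section{Mean values of Dirichlet $L$-functions}\label{dirichlet}

In this section we prove Theorem~\ref{meanvalue}, by the method of Soundararajan \cite{Sound} with one step of Harper's refinement \cite{Harper1}. Here $\cL=\log\log Q$, and $L_n=|L(\hf+i\tau,\psi\chi_{pn})|$.

\subsection{Reduction to sums over primes}
We use two standard consequences of {\bf(R)}. The first is Soundararajan's inequality (\cite{Sound}; see \cite[Proposition 2.3]{Munsch} for Dirichlet characters). For $2\le x\le Q$,
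\begin{equation}\label{sound}
\log L_n\le\Re\sum_{2\le m\le x}\frac{\Lambda(m)\,\psi\chi_{pn}(m)}{m^{1/2+i\tau}\log m}\,w_x(m)+\frac{\log Q}{\log x}+O(1),
\end{equation}
where
\[
w_x(m)=m^{-1/\log x}\,\frac{\log(x/m)}{\log x}=1+O\Bigl(\frac{\log m}{\log x}\Bigr).
\]
Taking $x=(\log Q)^2$ gives $\log L_n\le C\log Q/\cL$. This proves the theorem when $N\le Q^{\e/2}$. From now on suppose $N>Q^{\e/2}$.

The second is the prime number theorem in the form
\[
\sum_{\ell\le y}\psi^2(\ell)\ell^{-2i\tau}\log\ell=\delta(\psi^2\text{ is principal})\frac{y^{1-2i\tau}}{1-2i\tau}+O(y^{1/2}\log^2Q)\qquad(y\le Q).
\]
We use partial summation for $\ell>(\log Q)^{10}$ and the trivial bound for smaller $\ell$. This gives
\begin{equation}\label{squares}
\Re\sum_{\ell\le y}\psi^2(\ell)\ell^{-1-2i\tau}\le\log\fz+O(\log\cL)\qquad(y\le Q).
\end{equation}

Put $a_\ell=\Re(\psi\chi_p(\ell)\ell^{-1/2-i\tau})$ and $x_0=Q^{1/\cL^4}$, and set
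\[
\Sigma_x(n)=\sum_{\ell\le x}a_\ell w_x(\ell)\chi_n(\ell),\qquad\Sigma(n)=\sum_{\ell\le x_0}a_\ell\chi_n(\ell).
\]
Apply \eqref{squares} to the prime squares in \eqref{sound}, noting that $\sum_{\ell\mid pn}\ell^{-1}\ll\log\cL$. We get
\begin{equation}\label{primes}
\log L_n\le\Sigma_x(n)+\hf\log\fz+\frac{\log Q}{\log x}+O(\log\cL).
\end{equation}
Since $2a_\ell^2\le\ell^{-1}(1+\Re(\psi^2(\ell)\ell^{-2i\tau}))$, we also get
\begin{equation}\label{variance}
\exp\Bigl(2\sum_{\ell\le x_0}a_\ell^2\Bigr)\ll\fz\,\cL^C\log Q.
\end{equation}

Let $\varepsilon_\ell$ be independent symmetric random variables with values in $\{0,\pm1\}$, where $\PP(\varepsilon_\ell=0)$ is $1/\ell$ for odd $\ell$ and $0$ for $\ell=2$. Below, $\E$ denotes expectation after $\chi_n(\ell)$ is replaced by $\varepsilon_\ell$. For real $c_\ell$ and integers $j\ge1$,
\[
\E\Bigl[\Bigl(\sum c_\ell\varepsilon_\ell\Bigr)^{2j}\Bigr]\le\Bigl(j\sum c_\ell^2\Bigr)^j,\qquad
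\E\Bigl[\exp\Bigl(\sum c_\ell\varepsilon_\ell\Bigr)\Bigr]\le\exp\Bigl(\hf\sum c_\ell^2\Bigr).
\]
Suppose that $F(n)=\sum_{m\le N^{1/4}}\gamma_m\chi_n(m)$ is non-negative for all odd $n$, and that $\sum|\gamma_m|\le N^{1/2}$. We may extend a sum of $F$ to all odd $n\le N$. Since $\chi_n(m)$ has period $4m$ in $n$, we obtain
\begin{equation}\label{average}
\sum_nF(n)\ll N\,\E[F]+N^{3/4}.
\end{equation}
Put $c=\e/200$. Each $F$ used below has degree $O(\cL^2)$ in the primes up to $x_0$, apart from a factor of degree at most $2cv$ in the primes up to $Q^{4/v}$. So \eqref{average} applies to it. The terms $N^{3/4}$ will be multiplied by $Q^{o(1)}$ in total. They therefore contribute $O(N)$, and we omit them.

\subsection{Large values}
Let $\cL^2\le v\le C\log Q/\cL$, and put $x=Q^{4/v}$ and $j=\lfloor cv\rfloor$. If $\log L_n>v$, then $\Sigma_x(n)>v/2$ by \eqref{primes}. Apply \eqref{average} to $(2\Sigma_x/v)^{2j}$. The number of such $n$ is
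\[
\ll N(8j\cL/v^2)^j\ll Ne^{-3v}.
\]
Hence the $n$ with $\log L_n>\cL^2$ contribute $O(N)$ to $\sum L_n^2$.

Similarly, with $j=\lceil3\cL^2\rceil$, the number of $n$ with $|\Sigma(n)|>\cL^2$ is $\ll N(2j/\cL^3)^j\ll Ne^{-3\cL^2}$. Those among them with $\log L_n\le\cL^2$ also contribute $O(N)$.

\subsection{The remaining terms}
It remains to treat the $n$ with $\log L_n\le\cL^2$ and $|\Sigma(n)|\le\cL^2$. All sums below are over these $n$, with $L_n\neq0$. Write
\[
L_n^2=\fz\,e^{2\Sigma(n)+2\Xi(n)},\qquad\text{so that}\quad\Xi(n)\le2\cL^2.
\]
Let $\mathcal E$ be the Taylor polynomial of $e^y$ of degree $\lceil10\cL^2\rceil$. Then $e^y\le2\mathcal E(y)$ for $|y|\le\cL^2$, and $|\mathcal E(y)|\le e^{|y|}$ for all real $y$. By \eqref{average} and \eqref{variance},
\[
\sum_ne^{2\Sigma(n)}\ll N\,\E[e^{2|\Sigma|}]\ll N\fz\,\cL^C\log Q.
\]
Let $v_0$ be a large constant multiple of $\log\cL$. The last bound shows that the $n$ with $\Xi(n)\le v_0$ contribute $O(N\fz^2\cL^C\log Q)$.

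Let $v_0\le v\le2\cL^2$, and again put $x=Q^{4/v}$ and $j=\lfloor cv\rfloor$. Note that $x\ge x_0$. If $\Xi(n)>v$, then $\Sigma_x(n)-\Sigma(n)>v/2$ by \eqref{primes}. Write $\Sigma_x-\Sigma=\sum d_\ell\chi_n(\ell)$. Then
\[
\sum_\ell d_\ell^2\ll\log\cL,\qquad\sum_{\ell\le x_0}|a_\ell d_\ell|\ll\sum_{\ell\le x_0}\frac{\log\ell}{\ell\log x}\ll1.
\]
Choose a constant $u$, depending only on $c$, so large that $(4c/u)^{c}\le e^{-3}$. For real $y$ we then have
\[
(2y/v)^{2j}\le(4j/uv)^{2j}e^{u|y|}\le e^{-3v+u|y|}.
\]
Apply \eqref{average} to $\mathcal E(\Sigma)^2(2(\Sigma_x-\Sigma)/v)^{2j}$, and use \eqref{variance}. This gives
\[
\sum_{n:\ \Xi(n)>v}e^{2\Sigma(n)}\ll Ne^{-3v}\,\E\bigl[e^{2|\Sigma|+u|\Sigma_x-\Sigma|}\bigr]\ll Ne^{-3v}\fz\,\cL^C\log Q.
\]
Multiply by $\fz e^{2v+2}$ and sum over $v=v_0,v_0+1,\dots$. This completes the proof of Theorem~\ref{meanvalue}. \qed

\end{document}
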